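\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Obstructions to embeddability: a short proof]{A short proof of Zaitsev's obstructions to embeddability into hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaitsev showed that a transversal holomorphic embedding of a real-analytic hypersurface into a hyperquadric forces polynomial relations of bounded weight among the derivatives of the defining function, and deduced explicit nonembeddable examples. We derive these relations from the Leibniz rule and one determinant. The proof gives the same weight estimates and stronger degree estimates.
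\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperquadrics are the flat models for Levi-nondegenerate real hypersurfaces \cite{CM}, and one may ask, as in Riemannian geometry, which hypersurfaces embed into a model of higher dimension. By a theorem of Webster \cite{W}, the real-algebraic ones admit transversal holomorphic embeddings. For real-analytic ones this fails in general, as was shown by Forstneri\v c \cite{Fo86} and Faran \cite{Fa} for spheres and by Forstneri\v c \cite{Fo04} for hyperquadrics. Their arguments rest on Baire category. The first explicit examples are the following.

\begin{Thm}[{Zaitsev \cite[Theorem 1.1]{Z}}]\label{examples}
Let $M\subset\C^2$ be defined near $0$ by a convergent series
\begin{equation}\label{series}
\im w=z\bar z+\re\sum_{p\ge2}a_pz^p\bar z^{(p+2)!}+\re\sum b_{pqs}z^p\bar z^q(\re w)^s,
\end{equation}
in which no $a_p$ vanishes and the indices of the last sum satisfy $2\le p\le(q+s)!$ and $2\le q\le(p+s)!$. Then, in every dimension, $M$ admits neither a holomorphic embedding into a sphere nor a transversal holomorphic embedding into a hyperquadric.
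\end{Thm}

This follows by a degree count from the main theorem of \cite{Z} (Theorem~\ref{main} below), which provides polynomial relations of bounded weight among the derivatives of any defining function $\rho$ of an embeddable hypersurface. Our purpose is to give a short proof of that theorem in its general form \cite[Theorem~5.1]{Z}.

In \cite{Z}, the Segre varieties and their images under the embedding are written as graphs $w=Q$ and $w'=Q'$. A relation is found for the jets of $Q'$, and most of the work goes into carrying it back to $\rho$. The passage from $Q'$ to $Q$ uses an algebra of multilinear functions and a transformation formula with a delicate weight estimate \cite[\S\S3.1--3.2]{Z}. The passage from $Q$ to $\rho$ uses a sum over marked trees \cite[\S3.3]{Z}.

We need neither passage, since we solve no equation and invert no map. The embedding gives a second equation for each Segre variety through $0$. We subtract it from $\rho$ so that the linear terms cancel, and differentiate along the vector fields $\rho_w\partial_{z_i}-\rho_{z_i}\partial_w$. Both summands of such a field raise the weight by $2$. Together with the absence of linear terms, this accounts for the weight estimates and isolates the leading derivative of $\rho$. As no denominators occur, the degree estimates improve as well.

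Several ingredients are borrowed. The weights, the use of the fact that Segre varieties of hyperquadrics are hyperplanes, the choice of the minor in \S\ref{elimination}, and the degree count for Theorem~\ref{examples} come from \cite{Z}. Applying iterated tangential vector fields to a mapping identity is standard in work on the reflection principle, see e.g.\ Lamel \cite{La}. The closest later work is that of Kossovskiy--Xiao \cite{KX}, who differentiate the hyperplane equation along the Segre varieties and take determinants. They work with graphing functions at a generic point and aim at a different conclusion, a universal differential equation for embeddable hypersurfaces. Lemma~\ref{leibniz} is akin to the known homogeneity of the formulas for implicit derivatives, see e.g.\ \cite{Wi}. For nonembeddability of algebraic hypersurfaces by other methods, see Huang--Zaitsev \cite{HZ} and Huang--Xiao \cite{HX}.

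In \S\ref{prelim} we state the main theorem and deduce Theorem~\ref{examples} from it. The iterated vector fields are expanded in \S\ref{fields}, and the main theorem is proved in \S\ref{applications}. No result of \cite{Z} is used.

\section{Preliminaries and the main theorem}\label{prelim}

Let $M\subset\C^{n+1}$ be a real-analytic hypersurface through $0$. We write $Z=(z,w)\in\C^n\times\C$ and fix a real-analytic defining function $\rho(Z,\bar Z)$ with $\rho_w(0,0)\neq0$. The \emph{Segre variety} of $\zeta$ is $S_\zeta=\{Z:\rho(Z,\bar\zeta)=0\}$, taken in a neighborhood of $0$ in which $S_0$ is a connected complex manifold. Since $\rho$ is real,
\begin{equation}\label{symmetry}
\rho(0,\bar\zeta)=0,\qquad\zeta\in S_0.
\end{equation}

A \emph{hyperquadric} is a hypersurface given in suitable linear coordinates by $\im w'=h(z',\bar z')$ with $h$ hermitian. All we use about it is that it has a defining function $\rho'(Z',\bar Z')$ which is affine in $Z'$ for fixed $\bar Z'$. This property survives complex affine changes of coordinates. Spheres have it too, so everything proved below for hyperquadrics also holds for spheres.

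A \emph{holomorphic embedding} of $M$ into a hypersurface $M'=\{\rho'=0\}\subset\C^N$ is a holomorphic embedding $H$ of a neighborhood of $M$ into $\C^N$ with $H(M)\subset M'$. Then $\rho'\circ H$ is divisible by $\rho$, and complexification gives
\begin{equation}\label{mapping}
\rho'\big(H(Z),\overline{H(\zeta)}\big)=A(Z,\bar\zeta)\,\rho(Z,\bar\zeta)
\end{equation}
near $(0,0)$, with $A$ a convergent power series. The embedding is \emph{transversal} if at no point of $M$ the image of $dH$ is tangent to $M'$. At the origin this says that $d(\rho'\circ H)\ne0$, that is, $A(0,0)\neq0$.

\begin{Rem}\label{sphere}
For the sphere $\rho'=\|Z'\|^2-1$ and $n\ge1$, transversality is well known to be automatic. Indeed, if $A(0,0)=0$, the complex Hessian of $A\rho$ at $0$ vanishes on every vector $v$ with $\partial\rho(v)=0$. But that of $\rho'\circ H$ equals $\|dH(0)v\|^2$, which is positive for $v\ne0$.
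\end{Rem}

For a nonzero multiindex $\gamma=(\beta,s)\in\N^n\times\N$ we write $\partial^\gamma=\partial_z^\beta\partial_w^s$ and $\rho_\gamma=\rho_{z^\beta w^s}=\partial^\gamma\rho$. This derivative has \emph{order} $|\gamma|=|\beta|+s$ and \emph{weight}
\[
\wt\rho_{z^\beta w^s}:=2|\beta|+s-1.
\]
We also treat the symbols $\rho_\gamma$ as independent variables. For a complex polynomial $P$ in them, $\wt P$ is the largest weight of its monomials and $\deg P$ is its total degree (both are $-\infty$ for $P=0$). We write $P[\zeta]$ for the value of $P$ at $\rho_\gamma=\rho_\gamma(0,\bar\zeta)$. Finally, put
\[
\cP_k:=\C\big[\rho_{z^\beta w^s}: 0<|\beta|+s\le k,\ |\beta|<k\big].
\]
Thus $\cP_k$ involves all derivatives of order at most $k$ except the pure $z$-derivatives of order $k$.

\begin{Thm}\label{main}
Assume that $M$ has a transversal holomorphic embedding into a hyperquadric in $\C^{n+m+1}$. Let $\cS$ be an irreducible complex-analytic subvariety of $S_0$ containing $0$, for instance $S_0$ itself. Let $\alpha_1,\dots,\alpha_{m+1}\in\N^n$ satisfy $|\alpha_j|\ge2$. Then there are an integer $k$ with $K:=\{j:|\alpha_j|=k\}\neq\emptyset$ and polynomials $P_j,R\in\cP_k$, $j\in K$, such that
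\begin{equation}\label{relation}
\sum_{j\in K}P_j[\zeta]\,\rho_{z^{\alpha_j}}(0,\bar\zeta)=R[\zeta],\qquad\zeta\in\cS,
\end{equation}
and some $P_j[\zeta]$ is not identically zero on $\cS$. With $l:=\#\{j:|\alpha_j|\le k\}$, they satisfy
\begin{equation}\label{estimates}
\begin{aligned}
\wt P_j&\le(2k-2)(l-1),\qquad&\wt R&\le(2k-2)l+1,\\
\deg P_j&\le kl,&\deg R&\le kl+1.
\end{aligned}
\end{equation}
\end{Thm}

\begin{Rem}
This contains Theorems 2.2 and 5.1 of \cite{Z}. The weight bounds there are the same. The degree bounds there are $(2k-2)l$ and $(2k-2)l+1$ and concern only the variable $\rho_w$; they follow from \eqref{estimates} since $k\le2k-2$. Our variables are those of \cite[Theorem~5.1]{Z}, of which \cite[Theorem~2.2]{Z} is presented as the case $\cS=S_0$. The extra condition $0<|\beta|$ printed in the latter is a misprint, as it would exclude the variables $\rho_w$ and $\rho_{w^2}$ that appear in \cite[Remark~2.4]{Z}.
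\end{Rem}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $\rho$ be the right-hand side of \eqref{series} minus $\im w$. Then $S_0=\{(\chi,0)\}$, and each $\rho_{z^pw^s}(0,\bar\zeta)$, $\zeta=(\chi,0)$, is a polynomial in $\bar\chi$. Reading off the coefficient of $z^pw^s$, we see that $\rho_w$ is constant, that $\rho_{z^p}$ has degree exactly $(p+2)!$ in $\bar\chi$ for $p\ge2$, and that every other $\rho_{z^pw^s}$ has degree at most $(p+s)!$. Hence
\begin{equation}\label{count}
\deg_{\bar\chi}P[\zeta]\le2\,k!\,\wt P,\qquad P\in\cP_k.
\end{equation}
Indeed, it suffices to check this on the variables. It is clear for $\rho_w$. For $\rho_{z^p}$ with $2\le p<k$ we have $(p+2)!\le(p+2)\,k!\le2(2p-1)\,k!$. The remaining variables have degree at most $k!$ in $\bar\chi$ and weight at least $1$.

By Remark~\ref{sphere}, we need only exclude transversal embeddings. Given one with target in $\C^{m+2}$, apply Theorem~\ref{main} with $\cS=S_0$ and $\alpha_j=4(m+1)+j$. Then $k>4(m+1)$ and $K$ has one element, so the left-hand side of \eqref{relation} has degree at least $(k+2)!$ in $\bar\chi$. On the other hand, $\wt R\le2k(m+1)$, so by \eqref{count} the right-hand side has degree at most $4(m+1)k\cdot k!<(k+2)!$. This is a contradiction.
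\end{proof}

\section{Iterated vector fields and their weights}\label{fields}

Regarding $\zeta$ in $\rho=\rho(Z,\bar\zeta)$ as a parameter, consider the holomorphic vector fields
\[
L_i:=\rho_w\,\partial_{z_i}-\rho_{z_i}\,\partial_w,\qquad i=1,\dots,n,
\]
and set $L^\alpha:=L_1^{\alpha^1}\cdots L_n^{\alpha^n}$ for $\alpha=(\alpha^1,\dots,\alpha^n)\in\N^n$. Since $L_i\rho=0$, every holomorphic function $u$ satisfies
\begin{equation}\label{tangent}
L^\alpha(u\rho)=\rho\,L^\alpha u.
\end{equation}

\begin{Lem}\label{leibniz}
For $|\alpha|=k\ge1$ we have $L^\alpha=\sum_{1\le|\gamma|\le k}c_{\alpha\gamma}\,\partial^\gamma$, where the $c_{\alpha\gamma}$ are polynomials in the derivatives of $\rho$ such that:
\begin{enumerate}
\item[(i)] $\deg c_{\alpha\gamma}\le k$ and $\wt c_{\alpha\gamma}+\wt\rho_\gamma\le2k-1$;
\item[(ii)] $c_{\alpha\gamma}$ involves only derivatives of order at most $k+1-|\gamma|$;
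\item[(iii)] the only term with a pure $z$-derivative $\partial^\gamma$ of order $k$ is $\rho_w^k\,\partial_z^\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $k=1$ this holds because $\wt\rho_w=0$ and $\wt\rho_{z_i}=1$. To pass from $k$ to $k+1$, write
\[
L_i\circ(c\,\partial^\gamma)=(L_ic)\,\partial^\gamma+\rho_wc\,\partial_{z_i}\partial^\gamma-\rho_{z_i}c\,\partial_w\partial^\gamma
\]
and expand $L_ic$ by the Leibniz rule. Each resulting term arises from an old one by inserting one factor, $\rho_w$ or $-\rho_{z_i}$, and one differentiation, $\partial_{z_i}$ or $\partial_w$ respectively. The differentiation falls either on a factor of $c$ or on $\partial^\gamma$. So the degree grows by $1$, and the sum of weights in (i) grows by $0+2$ or by $1+1$. This gives (i).

The inserted factor has order $1$, which (ii) always allows. For each old factor, its order plus $|\gamma|$ grows by at most $1$. This gives (ii). Finally, a pure $z$-derivative of order $k+1$ can come only from the middle term, with $\partial^\gamma$ a pure $z$-derivative of order $k$. This gives (iii).
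\end{proof}

\section{Applications to embeddings}\label{applications}

\subsection{A linear system for the derivatives of $\rho$}
We write $a\cdot b=\sum a_ib_i$ and $\rho_Z=(\rho_{z_1},\dots,\rho_{z_n},\rho_w)$. Estimates for vectors of polynomials are meant componentwise.

\begin{Pro}\label{system}
Assume that $M$ has a transversal holomorphic embedding into a hyperquadric in $\C^{n+m+1}$. Then for each $\alpha\in\N^n$ with $k:=|\alpha|\ge2$ there are
\[
E_\alpha\in\rho_w^k\,\rho_{z^\alpha}+\cP_k,\qquad V_\alpha\in(\cP_k)^m,
\]
satisfying
\begin{equation}\label{entries}
\begin{aligned}
\wt V_\alpha&\le2k-2,\qquad&\wt E_\alpha&\le2k-1,\\
\deg V_\alpha&\le k,&\deg E_\alpha&\le k+1,
\end{aligned}
\end{equation}
with the following property. For every $\zeta\in S_0$ near $0$ there is a vector $b\in\C^m$ such that
\begin{equation}\label{linear}
E_\alpha[\zeta]=b\cdot V_\alpha[\zeta]\quad\text{for all }|\alpha|\ge2.
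\end{equation}
\end{Pro}

\begin{proof}
Let $H$ be the embedding. As $dH(0)$ is injective, after an affine change of coordinates in the target we have
\[
H(Z)=\big(Z+F(Z),\,G(Z)\big)\in\C^{n+1}\times\C^m,\qquad F,G=O(|Z|^2).
\]
Fix $\zeta\in S_0$ so close to $0$ that \eqref{mapping} holds and $A(0,\bar\zeta)\ne0$. The left-hand side of \eqref{mapping} is an affine function of $H(Z)$, and it vanishes at $Z=0$ by \eqref{symmetry}. Dividing by $A(0,\bar\zeta)$, we get
\[
B(Z)\,\rho(Z,\bar\zeta)=a\cdot\big(Z+F(Z)\big)+b\cdot G(Z),\qquad B(0)=1,
\]
for some $a\in\C^{n+1}$ and $b\in\C^m$. The linear terms show that $a=\rho_Z(0,\bar\zeta)$. Therefore the function
\[
f(Z):=\rho(Z,\bar\zeta)-\rho_Z(0,\bar\zeta)\cdot\big(Z+F(Z)\big)
\]
is $O(|Z|^2)$, and $f-b\cdot G=(1-B)\rho$. By \eqref{tangent} and \eqref{symmetry},
\[
(L^\alpha f)(0)=b\cdot(L^\alpha G)(0).
\]
Expand both sides by Lemma~\ref{leibniz}. The terms with $|\gamma|=1$ drop out, because $f$ and $G$ are $O(|Z|^2)$. What remains is \eqref{linear} with
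\begin{align*}
E_\alpha&:=\sum_{2\le|\gamma|\le k}c_{\alpha\gamma}\,\big(\rho_\gamma-\rho_Z\cdot\partial^\gamma F(0)\big),\\
V_\alpha&:=\sum_{2\le|\gamma|\le k}c_{\alpha\gamma}\,\partial^\gamma G(0).
\end{align*}
The coefficients of these polynomials do not depend on $\zeta$.

Since $|\gamma|\ge2$, the $c_{\alpha\gamma}$ above involve only derivatives of order less than $k$, by (ii). Together with (iii) this gives $V_\alpha\in(\cP_k)^m$ and $E_\alpha\in\rho_w^k\rho_{z^\alpha}+\cP_k$. Moreover, $|\gamma|\ge2$ implies $\wt\rho_\gamma\ge1\ge\wt\rho_Z$, so \eqref{entries} follows from (i).
\end{proof}

\subsection{Polynomial relations}\label{elimination}
It remains to eliminate the $m$ components of $b$ from $m+1$ of the equations \eqref{linear}.

\begin{proof}[Proof of Theorem \ref{main}]
Arrange that $|\alpha_1|\le\dots\le|\alpha_{m+1}|$, and abbreviate $E_j=E_{\alpha_j}$, $V_j=V_{\alpha_j}$. Let $r\ge1$ be the least integer such that the vectors $V_1[\zeta],\dots,V_r[\zeta]\in\C^m$ are linearly dependent for every $\zeta\in\cS$. It exists and is at most $m+1$. Put $k:=|\alpha_r|$, so that $r\in K$ and $r\le l$. By minimality of $r$ there is a coordinate projection $\pi\colon\C^m\to\C^{r-1}$ for which
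\[
\Delta_r:=\det(\pi V_1,\dots,\pi V_{r-1})
\]
satisfies $\Delta_r[\zeta]\not\equiv0$ on $\cS$ (with $\Delta_r=1$ if $r=1$). Consider the $r\times r$ determinant
\[
D:=\det\begin{pmatrix}\pi V_1&\cdots&\pi V_r\\E_1&\cdots&E_r\end{pmatrix}=\sum_{j=1}^r\Delta_jE_j,
\]
where $\Delta_j\in\cP_k$ are the cofactors of the last row. For $\zeta\in\cS$ near $0$, by \eqref{linear}, the columns are the images of the dependent vectors $V_j[\zeta]$ under the linear map $v\mapsto(\pi v,b\cdot v)$. Thus the antiholomorphic function $D[\zeta]$ vanishes on $\cS$ near $0$, and hence on all of $\cS$ by irreducibility.

For $j\in K$ set $P_j:=\rho_w^k\Delta_j$ if $j\le r$ and $P_j:=0$ otherwise, and let
\[
R:=\sum_{j\in K}P_j\,\rho_{z^{\alpha_j}}-D.
\]
Then \eqref{relation} holds. We have $R\in\cP_k$, because $E_j-\rho_w^k\rho_{z^{\alpha_j}}\in\cP_k$ when $|\alpha_j|=k$, and $E_j\in\cP_k$ when $|\alpha_j|<k$. Also $P_r[\zeta]\not\equiv0$ on the irreducible variety $\cS$, since neither $\rho_w(0,\bar\zeta)$ nor $\Delta_r[\zeta]$ vanishes identically there.

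Finally, \eqref{entries} gives $\wt\Delta_j\le(2k-2)(r-1)$ and $\deg\Delta_j\le k(r-1)$. Multiplication by $\rho_w^k$ adds $0$ to the weight and $k$ to the degree. Multiplication by $E_j$ or by $\rho_w^k\rho_{z^{\alpha_j}}$, $j\le r$, adds at most $2k-1$ and $k+1$ respectively. Since $r\le l$, this proves \eqref{estimates}.
\end{proof}

\begin{Exa}
For $n=1$, $m=0$ and $\alpha=2$, the relation is $E_\alpha[\zeta]=0$. It says that
\[
\rho_w^2\rho_{z^2}-2\rho_z\rho_w\rho_{zw}+\rho_z^2\rho_{w^2},
\]
evaluated at $(0,\bar\zeta)$ with $\zeta\in S_0$, is a cubic form in $(\rho_z,\rho_w)$ with constant coefficients. Dividing by $-\rho_w^3$, we recover the classical fact that for a spherical hypersurface in $\C^2$, the second derivative at $0$ of a Segre variety through $0$ is a polynomial of degree at most $3$ in its slope (cf.\ \cite[\S3]{KX}).
\end{Exa}

\begin{thebibliography}{Fo04}

\bibitem[CM]{CM} S.~S. Chern and J.~K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. \textbf{133} (1974), 219--271.

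\bibitem[Fa]{Fa} J.~J. Faran, \emph{The nonimbeddability of real hypersurfaces in spheres}, Proc. Amer. Math. Soc. \textbf{103} (1988), 902--904.

\bibitem[Fo86]{Fo86} F. Forstneri\v c, \emph{Embedding strictly pseudoconvex domains into balls}, Trans. Amer. Math. Soc. \textbf{295} (1986), 347--368.

\bibitem[Fo04]{Fo04} F. Forstneri\v c, \emph{Most real analytic Cauchy--Riemann manifolds are nonalgebraizable}, Manuscripta Math. \textbf{115} (2004), 489--494.

\bibitem[HX]{HX} X. Huang and M. Xiao, \emph{Chern--Moser--Weyl tensor and embeddings into hyperquadrics}, arXiv:1606.09145.

\bibitem[HZ]{HZ} X. Huang and D. Zaitsev, \emph{Non-embeddable real algebraic hypersurfaces}, Math. Z. \textbf{275} (2013), 657--671.

\bibitem[KX]{KX} I. Kossovskiy and M. Xiao, \emph{On the embeddability of real hypersurfaces into hyperquadrics}, Adv. Math. \textbf{331} (2018), 239--267; arXiv:1509.01962.

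\bibitem[La]{La} B. Lamel, \emph{Holomorphic maps of real submanifolds in complex spaces of different dimensions}, Pacific J. Math. \textbf{201} (2001), 357--387; arXiv:math/9911057.

\bibitem[W]{W} S.~M. Webster, \emph{Some birational invariants for algebraic real hypersurfaces}, Duke Math. J. \textbf{45} (1978), 39--46.

\bibitem[Wi]{Wi} T. Wilde, \emph{Implicit higher derivatives, and a formula of Comtet and Fiolet}, arXiv:0805.2674.

\bibitem[Z]{Z} D. Zaitsev, \emph{Obstructions to embeddability into hyperquadrics and explicit examples}, Math. Ann. \textbf{342} (2008), 695--726. Statement numbers refer to arXiv:math/0612281.

\end{thebibliography}

\end{document}
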